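# The first Steklov eigenvalue of free boundary minimal surfaces near rotationally symmetric configurations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove the Fraser–Li conjecture for all embedded free boundary minimal surfaces in the unit ball of $\mathbb R^3$ that are close, as varifolds, to a non-flat multiplicity one configuration of coaxial catenoidal annuli and flat pieces. No assumption is made on their topology, on their symmetries, or on how they resolve the singular circles.

## 1. Introduction

The coordinate functions of a free boundary minimal surface $\Sigma\subset B^3$ are Steklov eigenfunctions with eigenvalue $1$. Let $0=\sigma_0<\sigma_1\le\sigma_2\le\dots$ be the Steklov spectrum of $\Sigma$. Fraser and Li [8] conjectured that $\sigma_1=1$ whenever $\Sigma$ is embedded (see also *Open Question 7* in [16]). This is the free boundary counterpart of Yau's conjecture on the first eigenvalue of minimal surfaces in $S^3$. Embedded examples of every topological type are now known, through the work of Carlotto, Franz and Schulz [2] for connected boundary and of Karpukhin, Kusner, McGrath and Stern [13] in general. The conjecture would show that all embedded examples are extremal for the first eigenvalue, in the sense of Fraser and Schoen [9].

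Many examples of large complexity resolve the singular circles of a rotationally symmetric union of catenoidal annuli and flat pieces. We call such a union a *catenoidal network* (Definition 2.1). Any finite number of sheets may meet along a circle, either inside the ball or on its boundary. We settle the conjecture for every surface arising in this way.

**Theorem 1.1.** *Let $V$ be a non-flat catenoidal network all of whose weights equal $1$. There exist $\delta>0$ and a neighbourhood $\mathcal U$ of $V$ in the varifold topology such that every properly embedded free boundary minimal surface $\Sigma\in\mathcal U$ satisfies*
$$\sigma_1=\sigma_2=\sigma_3=1,\qquad \sigma_4\ge 1+\delta .$$
*In particular, its first Steklov eigenspace is spanned by the coordinate functions.*

The main step is a sharp inequality on the singular object itself, which holds for arbitrary positive weights. The boundary measure $\sigma$ and the space $H^1(V)$ are defined in Section 2.

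**Theorem 1.2.** *Let $V$ be a non-flat catenoidal network. Every $f\in H^1(V)$ with $\int f\,d\sigma=0$ satisfies*
$$\int|\nabla f|^2\,dV\ \ge\ \int f^2\,d\sigma ,$$
*with equality only if $f$ is the restriction of a linear function.*

Fraser and Li [8] proved $\sigma_1\ge 1/2$ for all embedded surfaces, adapting the argument of Choi and Wang [7]. The sharp value has been obtained under symmetry or topological hypotheses:

- Kusner and McGrath [15], building on an idea of Choe and Soret [6], treat surfaces with suitable reflection symmetries.
- In [13] it is proved for surfaces with a reflection whose quotient has genus zero.
- Chodosh and Gianocca [5] recently proved it for all surfaces of genus zero, and Parise and Zhu [18] independently for annuli.

Theorem 1.1 has no hypothesis of either kind. It applies to the desingularisations of Kapouleas–Li [11], Kapouleas–Zou [12] and Carlotto–Schulz–Wiygul [3] when the number of handles or necks is large. It applies equally to any other embedded resolution of the same configurations. The rotationally symmetric free curve minimal surfaces studied in [14] and [4], other than the double disc, are further examples of non-flat networks.

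To prove Theorem 1.2 we add the boundary sphere to the network, with a variable weight, and show that the kernel of the resulting quadratic form never jumps. This scheme goes back to Hilbert's proof of Minkowski's quadratic inequality; see [20] for a treatment of that inequality on metric graphs. The control of the kernel comes from a maximum principle for the slopes of a solution along horizontal chords (Section 3).

To pass from $V$ to nearby surfaces we must show that limits of eigenfunctions have the same trace on all the sheets meeting along a circle. This is where embeddedness is used. In Section 4 we blow up the two-sided Reilly formula of [7, 8] at such a circle. Its defect turns out to be the signed area of a polygon, whose sign is incompatible with a jump of the traces.

Theorem 1.1 is a partial result and does not settle the conjecture. It does not cover limits without rotational symmetry, or limits of higher multiplicity such as the triple disc expected for the surfaces of [2]. Those cases are not addressed here.

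## 2. Catenoidal networks

Write $x=(r\cos\theta,r\sin\theta,z)$. We describe rotationally symmetric objects in the half-disc $\{r\ge0,\ r^2+z^2\le1\}$, whose circular side we denote by $S$.

**Definition 2.1.** A *catenoidal network* is a finite graph $N$ in the half-disc, with a weight $m_e>0$ on each edge, having the following properties.

(i) Each edge is a compact horizontal segment or a compact arc of a catenary $r=c\cosh((z-z_0)/c)$. Distinct edges meet only at common endpoints. The endpoints with $r>0$ are called *vertices*.

(ii) Let $\eta_e$ be the unit tangent at a vertex $p$ pointing into the edge $e$. Then
$$\sum_{e\ni p}m_e\eta_e=-\kappa_p\,p,\tag{1}$$
where $\kappa_p=0$ if $p\notin S$ and $\kappa_p>0$ if $p\in S$.

The network is *non-flat* if at least one edge is a catenary.

Rotating an edge $e$ gives a minimal surface $F_e$, which we call a *face*. Rotating a vertex $p$ gives a circle $\Gamma_p$. We identify the network with the varifold $V=\sum_e m_e|F_e|$ and set
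$$\sigma=\sum_p\kappa_p\,\mathscr H^1\llcorner\Gamma_p .$$
Condition (1) says that $V$ is stationary with free boundary.

Since $|x|^2$ is strictly subharmonic on minimal surfaces, edges meet $S$ only at their endpoints, and transversally. By uniqueness for the minimal surface equation, distinct edges leave a vertex in distinct directions.

Let $H^1(V)$ be the space of functions that are $H^1$ on each face and whose traces agree along each $\Gamma_p$. On it we consider the form
$$Q(f)=\int|\nabla f|^2\,dV-\int f^2\,d\sigma .$$
By (1), linear functions belong to the kernel of $Q$. Also by (1), every facewise $W^{1,1}$ function $F$ with matching traces satisfies
$$\int(2F+x\cdot\nabla F)\,dV=\int F\,d\sigma .\tag{2}$$
In particular, each component of $N$ meets $S$. If $N$ is non-flat, then $\int z^2\,d\sigma=\int|\nabla z|^2\,dV>0$ and $\int z\,d\sigma=0$. So there are vertices on $S$ both with $z>0$ and with $z<0$.

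## 3. The spectrum of a network

In this section $N$ is non-flat. We let $X=N\cup S$, and call *arcs* the pieces into which the vertices cut $S$. Given $t\ge0$, we assign the weight $t$ to each arc.

**Definition 3.1.** A continuous function $f$ on $X$ is a *$t$-solution* if the following hold.

(i) On catenary edges $f$ is affine in $z$. On horizontal edges it is affine in $\log r$, and it is constant on those reaching the axis.

(ii) On each arc, as a function of $z$, it solves $((1-z^2)f')'+2f=0$.

(iii) At each vertex, $\sum m_e\,\partial_{\eta_e}f=-\kappa_pf(p)$, where the sum runs over the incident edges and arcs.

Condition (i) says that $f$, as an invariant function, is harmonic on the faces. Condition (ii) says that $\Delta f+2f=0$ on the sphere. On each arc the quantity
$$A=(1-z^2)(f-zf')$$
is constant, and $f''=-2A/r^4$. On the two polar arcs $f$ is bounded, hence a multiple of $z$, so $A=0$ there.

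**Lemma 3.2.** *For every $t\ge0$, every $t$-solution is a multiple of $z$.*

*Proof.* We compare $f$ with multiples of $\log r$ along horizontal lines.

*Step 1: the extremal slope.* Catenary edges and arcs are graphs over the $z$-axis, and we call them *branches*. Let $M\ge0$ be the smallest number such that $A\le M$ on every arc and
$$g=f-M\log r$$
is non-increasing in $r$ on the intersection of $X\cap\{r>0\}$ with every horizontal line.

Such a number exists. The heights of the vertices cut $]-1,1[$ into finitely many intervals. Over each of them, $X$ consists of finitely many disjoint branches. For two consecutive branches the quotient
$$\frac{f_1-f_2}{\log r_1-\log r_2}$$
is continuous in $z$. It has finite limits at the ends of the interval, because branches with a common endpoint have distinct tangents there. At the heights of the vertices only finitely many further quotients need to be controlled.

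We claim that $M=0$. Suppose $M>0$. By the description just given, one of the following occurs.

(I) Two branches leave a vertex in the same vertical direction with the same slope $g'=dg/dz$.

(II) $A=M$ on some arc.

(III) The function $g$ takes the same value at two distinct points of the same height.

*Step 2: two tools.* Along a catenary $(\log r)''=r^{-2}$, and along an arc $(\log r)''=-(1+z^2)r^{-4}$. Hence
$$g''=-\frac{M}{r^2}\ \text{ on catenaries},\qquad g''=\frac{M(1+z^2)-2A}{r^4}\ge-\frac M{r^2}\ \text{ on arcs}.$$

Consider two branches that leave, in the same vertical direction, two possibly equal points with the same height and the same value of $g$. Label them so that $r_1>r_2$ just beyond that height. The second one is a catenary, so
$$(g_1-g_2)''\ge M(r_2^{-2}-r_1^{-2})>0,$$
whereas $g_1-g_2\le0$. Therefore their initial slopes satisfy
$$g_1'<g_2'\ \text{ if they go up},\qquad g_1'>g_2'\ \text{ if they go down}.\tag{3}$$
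This already excludes (I).

For the second tool, regard any point $p\in X$ with $r>0$ as a vertex, with $\kappa_p=0$ if it was not one before. To a branch leaving $p$ attach its vertical flux $\tau=m|\eta\cdot e_z|$. Let $T_+$ and $T_-$ be the total fluxes of the upward and downward branches. Let $h(p)$ be the sum of $m_e\partial_{\eta_e}g$ over the horizontal edges at $p$. The two arcs at a point of $S$ have opposite tangents. So (1) and Definition 3.1 (iii) give
$$T_--T_+=\kappa_pz_p$$
and, for every $q\in\mathbb R$,
$$\sum_{\rm up}\tau\,(g'-q)-\sum_{\rm down}\tau\,(g'-q)+h(p)=\kappa_p\big(M+qz_p-f(p)\big).\tag{4}$$

At a vertex $p\in S$ with $z_p>0$ we shall always choose $q=(f(p)-M)/z_p$. Then the right-hand side of (4) vanishes. By the definition of $A$, each of the two arcs at $p$ has slope
$$g'=q+\frac{M-A}{z_pr_p^2}\ \ge\ q.\tag{5}$$
By (3) and (5), all upward branches at such a vertex have slope at least $q$.

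*Step 3: case (II).* The arc in question is not polar. After reflecting in $\{z=0\}$ if necessary, its upper endpoint $p$ has $z_p>0$. By (5) this arc has slope $q$ at $p$. By (3), all downward edges at $p$ have slope less than $q$. There is at least one such edge, since $T_->T_+$.

A horizontal edge at $p$ points towards the axis, so $h(p)\ge0$. Thus the left-hand side of (4) is positive, a contradiction.

*Step 4: case (III).* Let $a$ and $b$ be the innermost and outermost points of the given height at which $g$ takes the given value. The point $a$ exists because $g\to+\infty$ along an edge reaching the axis. By monotonicity, $g$ is constant on the points of $X$ between $a$ and $b$.

The point $a$ lies in the open ball, and $T_+(a)=T_-(a)>0$. Otherwise there would be only horizontal edges at $a$, and (4) would force $g$ to stay constant on the inner one. Moreover $h(a)\ge0$. So (4) with $q=0$ shows that some upward slope at $a$ is at most some downward slope at $a$. Combining this with (3), we obtain:
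$$\text{every upward slope at }b\text{ is less than every downward slope at }b.\tag{6}$$

If $b\notin S$, then as above $T_+(b)=T_-(b)>0$, but now $h(b)\le0$. So (4) contradicts (6). If $b\in S$ is not a vertex of $N$, then $g$ is smooth along $S$ at $b$, which also contradicts (6).

It remains to consider a vertex $b\in S$, where $h(b)=0$. Suppose $z_b>0$, and let $\lambda$ be the least downward slope at $b$. By (6), $\lambda$ exceeds all upward slopes, so $\lambda>q$. Then
$$\sum_{\rm down}\tau(g'-q)\ge T_-(\lambda-q)>T_+(\lambda-q)\ge\sum_{\rm up}\tau(g'-q),$$
contrary to (4). The case $z_b<0$ is symmetric.

Finally let $b=(1,0)$. Here $f(b)=A\le M$ and $T_+=T_-$. Thus (4) and (6) force $T_\pm(b)=0$ and $f(b)=M$. In particular $t=0$. Monotonicity of $g$ gives
$$f\ge M(1+\log r)\quad\text{on }N\cap\{z=0,\ r>0\}.\tag{7}$$

Let $w$ be a continuous invariant function on $V\cap\{z\geq 0\}$, smooth on the faces, that satisfies Definition 3.1 (iii) at the vertices with $z>0$. Green's formula for $w$ and $z$ gives
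$$2\pi\sum_{p\in N\cap\{z=0\}}r_p\,T_+(p)\,w(p)=\int_{\{z>0\}}z\,\Delta w\,dV.\tag{8}$$
For $w=f$ the right-hand side is zero.

We may also take $w=1+\log|x|$. Indeed, $x\cdot\nabla w=w$ on the sphere, and no face in $\{z>0\}$ accumulates at the origin. On minimal surfaces $\Delta w=2|x^\perp|^2/|x|^4$, as in the monotonicity formula. A vertex on $S$ with $z>0$ has a downward catenary edge, so for this $w$ the right-hand side of (8) is positive. These two facts contradict (7).

*Step 5: conclusion.* We have shown that $M=0$, and the same applies to $-f$. So $A=0$ on all arcs and $f$ depends only on $z$. By continuity, $f=B_\pm z$ on $\{\pm z\geq 0\}$ for two constants $B_\pm$.

By (8) with $w=1+\log|x|$, some point of $N\cap\{z=0\}$ has $T_+>0$. There $T_+=T_-$, and Definition 3.1 gives $T_+(B_+-B_-)=0$. Hence $f$ is a multiple of $z$. □

**Corollary 3.3.** *On rotationally invariant functions, $Q$ has index one and its kernel is spanned by $z$.*

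*Proof.* For $t>0$ consider
$$Q_t(f)=Q(f)+t\int_{S^2}\big(|\nabla f|^2-2f^2\big)$$
on invariant $H^1$ functions on $V\cup S^2$ with matching traces. The kernel of $Q_t$ consists of the $t$-solutions, so it is spanned by $z$. Each $Q_t$ is coercive up to a compact form and depends continuously on $t$. Hence its index is finite and independent of $t>0$.

Suppose $f|_{S^2}$ is orthogonal to $1$ and $z$. Then the spherical term controls $\|f\|_{H^1(S^2)}^2$. For invariant functions this norm controls $\int f^2d\sigma$. Since every component of $N$ meets $S$, for large $t$ the form $Q_t$ is positive definite on a subspace of codimension two. As $z$ lies in its kernel, its index is at most one.

Invariant functions on $V$ extend to $S^2$. Letting $t\to0$, we see that $Q$ has index at most one. It has index exactly one because $Q(1)<0$.

It remains to identify the kernel. The Dirichlet problem for the equation in Definition 3.1 (ii) is uniquely solvable on each arc. On the polar arcs this holds because their endpoints have $z\ne0$. On any other arc, a nontrivial solution vanishing at the endpoints would extend by zero to a $0$-solution, contradicting Lemma 3.2. Hence every invariant element of the kernel of $Q$ extends to a $0$-solution, and so is a multiple of $z$. □

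*Proof of Theorem 1.2.* The form $Q$ splits according to Fourier modes in $\theta$. For invariant functions, the condition $\int f\,d\sigma=0$ means that $f$ is $Q$-orthogonal to the constants. So Corollary 3.3 gives $Q(f)\ge0$, with equality only for multiples of $z$. The corollary also shows that $N$ is connected, since otherwise locally constant functions would give index at least two.

For $k\ge1$, write a $k$-th mode as $f=r\varphi\cos(k\theta-\theta_0)$, with $\varphi$ invariant. On each face $\Delta r=1/r$, and $r$ satisfies the vertex conditions by (1). Integrating by parts gives
$$Q(f)=\frac12\int\Big(r^2|\nabla\varphi|^2+(k^2-1)\varphi^2\Big)\,dV\ \ge\ 0 .$$
For $f\neq0$, equality requires $k=1$ and $\varphi$ constant, so that $f$ is linear. □

## 4. Controlling the junctions

In this section we prove Theorem 1.1. Let $V$ be as in the statement, and let $\Sigma_j$ be properly embedded free boundary minimal surfaces converging to $V$ as varifolds. For large $j$ they are not planar, so $1,x_1,x_2,x_3$ are independent Steklov eigenfunctions.

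It suffices to show that the eigenvalues on the orthogonal complement of these four functions stay uniformly above $1$. Suppose instead that there are eigenfunctions $f_j$, with eigenvalues $s_j$, such that
$$\limsup_j s_j\le1,\qquad\int_{\partial\Sigma_j}f_j^2=1,\qquad \int_{\partial\Sigma_j}f_j=\int_{\partial\Sigma_j}f_jx_i=0\quad(i=1,2,3).\tag{9}$$

By the interior and boundary monotonicity formulas [1, 10], the area ratios of $\Sigma_j$ are uniformly bounded and the supports converge in the Hausdorff sense. By Allard's theorem [1], the convergence is smooth and one-sheeted away from $J=\bigcup_p\Gamma_p$.

The analogue of (2) on $\Sigma_j$ is
$$\int_{\partial\Sigma_j}F=\int_{\Sigma_j}(2F+x\cdot\nabla F).\tag{10}$$
Since $\int|\nabla f_j|^2=s_j$, taking $F=f_j^2$ bounds $f_j$ in $L^2(\Sigma_j)$. The Michael–Simon inequality [17], in the form
$$\|F\|_{L^2(\Sigma_j)}\le C\Big(\int_{\Sigma_j}|\nabla F|+\int_{\partial\Sigma_j}|F|\Big),$$
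then bounds $f_j$ in $L^4(\Sigma_j)$.

Along a subsequence, $f_j$ converges smoothly away from $J$ to a function $f$. It is $H^1$ on each face and satisfies $\int|\nabla f|^2\,dV\le1$. We may also assume that the measures $|\nabla f_j|^2\,\mathscr H^2\llcorner\Sigma_j$ converge to a finite measure $\mu$.

The next lemma is the only place where we use embeddedness. It is the two-sided Reilly argument of [7, 8], applied to a single layer potential.

**Lemma 4.1.** *Let $\Sigma$ be a properly embedded free boundary minimal surface in a round ball $B$, with outward conormal $\eta$. Let $g\in C^\infty(\Sigma)$ and $c=|B|^{-1}\int_\Sigma g$. Let $u$ solve*
$$-\Delta u=g\,\mathscr H^2\llcorner\Sigma-c$$
*with Neumann condition on $\partial B$. Then*
$$\int_{B\setminus\Sigma}|\nabla^2u|^2\ \le\ c^2|B|-2\int_\Sigma u\,\Delta_\Sigma g+2\int_{\partial\Sigma}u\,\partial_\eta g .$$

*Proof.* The function $u$ is continuous, and it is $H^2$ on each side of $\Sigma$. Near $\partial\Sigma$ this follows by even reflection across $\partial B$: since $\Sigma$ meets $\partial B$ orthogonally, one obtains a transmission problem with Lipschitz coefficients across a $C^{1,1}$ interface. The computation below is therefore justified by approximation.

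We have
$$(\Delta u)^2-|\nabla^2u|^2=\operatorname{div}\big(\Delta u\,\nabla u-\nabla^2u\,\nabla u\big).$$
On a boundary face with outward normal $n$, the flux of this vector field is
$$u_n\Delta_\partial u-\nabla_\partial u_n\cdot\nabla_\partial u+Hu_n^2+\mathrm{II}(\nabla_\partial u,\nabla_\partial u).\tag{11}$$

On $\partial B$ only the last term survives, and it is non-negative. On $\Sigma$ we add the contributions of the two sides. We have $H=0$, the two second fundamental forms cancel, and the two values of $u_n$ add up to $g$. Since $\partial_\eta u=0$ on $\partial\Sigma$, the total contribution of $\Sigma$ is $-2\int_\Sigma\nabla g\cdot\nabla u$. Hence
$$\int_{B\setminus\Sigma}|\nabla^2u|^2\le c^2|B|+2\int_\Sigma\nabla g\cdot\nabla u,$$
and one more integration by parts concludes the proof. □

**Lemma 4.2.** *The traces of $f$ from all the faces meeting along a circle $\Gamma_p$ agree, that is, $f\in H^1(V)$.*

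*Proof.* Suppose not. Then there is a point $y\in\Gamma_p$ with $\mu(\{y\})=0$ which is a Lebesgue point of all the traces, and at which their values $c_i$ are not all equal. Split the incident faces into two non-empty classes:
$$I=\{i:c_i=c_1\},\qquad I'=\{i:c_i\ne c_1\}.$$
Given $\alpha,\beta\in\mathbb R$, put $a_i=\alpha$ for $i\in I$ and $a_i=\beta$ for $i\in I'$. Choose a smooth function $\Phi$ with $\Phi(c_i)=a_i$ and with $\Phi'$ compactly supported.

*Blow-up.* The tangent cone of $V$ at $y$ is a union of half-planes $H_i$. They have a common axis $L$ and distinct unit directions $\eta_i\perp L$. The energy of $f$ in small balls around $y$ tends to zero. So by the trace Poincaré inequality, the rescalings of $f$ converge to $c_i$ on $H_i$.

By a diagonal argument, we find $r_k\to0$ and $j_k\to\infty$ such that the surfaces $\hat\Sigma_k=(\Sigma_{j_k}-y)/r_k$ and the rescaled functions $\varphi_k=\Phi(f_{j_k})$ have the following properties.

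- The surfaces $\hat\Sigma_k$ converge to $\bigcup_iH_i$, as varifolds and locally in the Hausdorff sense.
- The weighted varifolds $\varphi_k|\hat\Sigma_k|$ converge to $\sum_ia_i|H_i|$.
- On every bounded set,
$$\int_{\hat\Sigma_k}\big(|\nabla\varphi_k|^2+|\Delta\varphi_k|\big)+\int_{\partial\hat\Sigma_k}|\partial_\eta\varphi_k|\ \longrightarrow\ 0 .\tag{12}$$

For (12) we use $\mu(\{y\})=0$, the scale invariance of the energy, and the identities
$$\Delta\varphi_k=\Phi''|\nabla f_{j_k}|^2,\qquad \partial_\eta\varphi_k=r_k\,s_{j_k}\,\Phi'(f_{j_k})f_{j_k}.$$
The length of $\partial\hat\Sigma_k$ is locally bounded, by (10) and the bound on area ratios.

If $y\in S^2$, the rescaled balls converge to a half-space, whose boundary plane is transversal to every $H_i$. In that case we add the mirror image of each $H_i$, with the same weight and in the same class.

Applying the divergence theorem on $\hat\Sigma_k$ to $\varphi_kY$, for compactly supported vector fields $Y$, and using (12), we get $\sum_ia_i\eta_i=0$. (In the boundary case we take $Y$ tangent to the limiting plane; the normal component of the sum vanishes by symmetry.) Since $\alpha$ and $\beta$ are arbitrary,
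$$\sum_{i\in I}\eta_i=\sum_{i\in I'}\eta_i=0 .$$
So there are convex polygons $P,P'\subset L^\perp$, possibly segments, whose sides have length one and have outer normals $\{\eta_i\}_{i\in I}$ and $\{\eta_i\}_{i\in I'}$ respectively.

*The limit inequality.* Fix $\chi\in C_c^\infty(\mathbb R^3)$, not identically zero on $L$. In the boundary case take it even with respect to the limiting plane. Apply Lemma 4.1 to $\hat\Sigma_k$ with $g_k=\chi\varphi_k$, and let $u_k$ be the potential given by the rescaled Neumann function of the ball.

That kernel is bounded by $C|x-x'|^{-1}$. Off the diagonal it converges locally uniformly to the Newtonian kernel, plus its mirror image in the boundary case. By the bound on area ratios, $u_k$ converges locally uniformly to the Newtonian potential $u$ of $\sum_ia_i\chi\,\mathscr H^2\llcorner H_i$. The convergence is smooth away from the half-planes and from the limiting plane.

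The term $c^2|B|$ in Lemma 4.1 is $O(r_k^3)$. The boundary term tends to zero, by (12) and the evenness of $\chi$. Finally,
$$\Delta g_k=\varphi_k\Delta_{\hat\Sigma_k}\chi+2\nabla\chi\cdot\nabla\varphi_k+\chi\Delta\varphi_k ,$$
where by minimality $\Delta_{\hat\Sigma_k}\chi$ is the tangential trace of $\nabla^2\chi$. So (12) and Fatou's lemma yield
$$\int_{\mathbb R^3\setminus\bigcup H_i}|\nabla^2u|^2\ \le\ -2\sum_ia_i\int_{H_i}u\,\Delta_{H_i}\chi .$$
In the boundary case, reflection doubles both sides. Comparing with Lemma A.1, we conclude that
$$\mathcal A(\alpha,\beta):=\alpha^2|P|+2\alpha\beta\,\mathrm V(P,P')+\beta^2|P'|\ \ge\ 0\qquad\text{for all }\alpha,\beta\in\mathbb R,\tag{13}$$
where $\mathrm V$ denotes the mixed area.

*The contradiction.* Minkowski's inequality [19, Section 7.2] states that $\mathrm V(P,P')^2\ge|P||P'|$. For bodies with interior, equality holds only if they are homothetic. Our two polygons have no outer normal in common, so they are not homothetic.

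If one of them is a segment, the other has a side not parallel to it. Then $\mathrm V(P,P')>0=|P||P'|$.

Thus the inequality is strict in every case, so $\mathcal A$ is indefinite. This contradicts (13). □

*Proof of Theorem 1.1.* Let $U_\varepsilon$ be the $\varepsilon$-neighbourhood of $J$, and let $F_j$ be one of $f_j^2$, $f_j$, $f_jx_i$. By the $L^4$ bound on $f_j$ and the $L^2$ bound on $\nabla f_j$,
$$\int_{\Sigma_j\cap U_\varepsilon}\big(|F_j|+|\nabla F_j|\big)\le C\,\mathscr H^2(\Sigma_j\cap U_\varepsilon)^{1/4}.$$
By varifold convergence, the right-hand side tends to zero as $j\to\infty$ and then $\varepsilon\to0$. So we may pass to the limit on the right-hand side of (10).

By Lemma 4.2, identity (2) applies to the limit. Together with (9) this gives
$$\int f^2\,d\sigma=1,\qquad\int f\,d\sigma=\int fx_i\,d\sigma=0\quad(i=1,2,3).$$
Since $\int|\nabla f|^2\,dV\le1$, Theorem 1.2 implies that $f$ is linear. But then $\int f^2d\sigma=0$ by orthogonality to the coordinates, a contradiction.

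As the sequence $\Sigma_j\to V$ was arbitrary, there exist $\delta$ and $\mathcal U$ as claimed. □

## A. Reilly's formula on a union of half-planes

**Lemma A.1.** *With the notation of the proof of Lemma 4.2,*
$$\int_{\mathbb R^3\setminus\bigcup H_i}|\nabla^2u|^2=-2\sum_ia_i\int_{H_i}u\,\Delta_{H_i}\chi\;-\;2\,\mathcal A(\alpha,\beta)\int_L\chi^2 .$$

*Proof.* Let $h_P$ and $h_{P'}$ be the support functions of the two polygons, extended constantly in the direction of $L$. Put $\ell=-\alpha h_P-\beta h_{P'}$. This function is linear on each wedge between consecutive half-planes, and
$$-\Delta\ell=\sum_ia_i\,\mathscr H^2\llcorner H_i .$$
Moreover, the usual formula for mixed areas gives
$$\sum_ia_i\,\ell(\eta_i)=-2\mathcal A(\alpha,\beta).$$

The function $w=u-\chi\ell$ has bounded Laplacian, so $w\in W^{2,2}_{\rm loc}\cap C^1$. It follows that $\nabla u$ is bounded and that $\nabla^2u$ is square integrable on the wedges. Along $L$ we have
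$$\partial_{\eta_i}u=\nabla w\cdot\eta_i+\chi\,\ell(\eta_i).$$
Since $\sum_ia_i\eta_i=0$, this gives
$$\sum_ia_i\,\partial_{\eta_i}u=-2\mathcal A\,\chi,\qquad\sum_ia_i\,\partial_{\eta_i}\chi=0\qquad\text{along }L.\tag{14}$$

Remove a tube of radius $\varepsilon$ around $L$ and apply (11) to each wedge. There is no contribution at infinity, because $u$ is a Newtonian potential of a compactly supported measure. The flux through the tube tends to zero along a sequence $\varepsilon\to0$, because $\nabla u$ is bounded and $\nabla^2u$ is square integrable.

On $H_i$ the two outward normal derivatives add up to $a_i\chi$. Integrating by parts on each half-plane, we therefore get
$$
\begin{aligned}
-\int_{\mathbb R^3\setminus\bigcup H_i}|\nabla^2u|^2&=\sum_ia_i\int_{H_i}\big(\chi\,\Delta_{H_i}u-\nabla\chi\cdot\nabla u\big)\\
&=\sum_ia_i\Big(2\int_{H_i}u\,\Delta_{H_i}\chi+\int_L\big(2u\,\partial_{\eta_i}\chi-\chi\,\partial_{\eta_i}u\big)\Big).
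\end{aligned}
$$
The claim now follows from (14). □

## References

[1] W. K. Allard, On the first variation of a varifold, *Ann. of Math.* 95 (1972).

[2] A. Carlotto, G. Franz and M. B. Schulz, Free boundary minimal surfaces with connected boundary and arbitrary genus, *Camb. J. Math.* 10 (2022).

[3] A. Carlotto, M. B. Schulz and D. Wiygul, Infinitely many pairs of free boundary minimal surfaces with the same topology and symmetry group, arXiv:2205.04861.

[4] H. Chen and B. Osting, A spectral zoo of genus-zero free boundary minimal surfaces with many boundary components, arXiv:2611.31936.

[5] O. Chodosh and M. Gianocca, preprint, 2026; the result is as reported in [4].

[6] J. Choe and M. Soret, First eigenvalue of symmetric minimal surfaces in $\mathbb S^3$, *Indiana Univ. Math. J.* 58 (2009).

[7] H. I. Choi and A. N. Wang, A first eigenvalue estimate for minimal hypersurfaces, *J. Differential Geom.* 18 (1983).

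[8] A. Fraser and M. Li, Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary, *J. Differential Geom.* 96 (2014).

[9] A. Fraser and R. Schoen, Sharp eigenvalue bounds and minimal surfaces in the ball, *Invent. Math.* 203 (2016).

[10] M. Grüter and J. Jost, Allard type regularity results for varifolds with free boundaries, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 13 (1986).

[11] N. Kapouleas and M. Li, Free boundary minimal surfaces in the unit three-ball via desingularization of the critical catenoid and the equatorial disk, arXiv:1709.08556.

[12] N. Kapouleas and J. Zou, Free boundary minimal surfaces in the Euclidean three-ball close to the boundary, arXiv:2111.11308.

[13] M. Karpukhin, R. Kusner, P. McGrath and D. Stern, Embedded minimal surfaces in $\mathbb S^3$ and $\mathbb B^3$ via equivariant eigenvalue optimization, arXiv:2402.13121.

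[14] M. Karpukhin and A. Noutchegueme, work on Steklov transmission eigenvalues and free curve minimal surfaces, 2025; see the account in [4].

[15] R. Kusner and P. McGrath, On Steklov eigenspaces for free boundary minimal surfaces in the unit ball, arXiv:2011.06884.

[16] M. Li, Free boundary minimal surfaces in the unit ball: recent advances and open questions, arXiv:1907.05053.

[17] J. H. Michael and L. M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, *Comm. Pure Appl. Math.* 26 (1973).

[18] D. Parise and J. J. Zhu, Uniqueness of free boundary minimal annuli, arXiv:2609.17512.

[19] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[20] Y. Shenfeld and R. van Handel, The extremals of Minkowski's quadratic inequality, *Duke Math. J.* 171 (2022).
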